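\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{model}{Model}
\newtheorem*{rem}{Remark}

\newcommand{\bq}{\mathbf q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{\bf A factorization of the colliding bullets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fire $n$ bullets one after another along a half-line, and remove any two that
meet. Broutin and Marckert proved that the law of the number of survivors
depends neither on the speeds nor on the delays between shots, provided that
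both come in independent uniformly random orders. We give a short proof of their
theorem. For any threshold speed, every firing sequence splits canonically into
two parts that do not interact, one containing the fast survivors and the other
the slow ones. This forces the logarithm of the generating function to be affine
in the variable that marks the survivors, and parity then determines it. The
argument needs no genericity assumption.
\end{abstract}

\section{Introduction}

\subsection{The problem and the four models}

A gun at the origin fires $n$ bullets along $[0,\infty)$. Each bullet keeps its
initial speed until it meets another one, and then both disappear. How many
bullets are never destroyed? Broutin and Marckert \cite{BM} answered this
question in the following four settings.

\begin{model}[\textsc{Random speeds, unit delays}]\label{m1}
The firing times are $1,\dots,n$. The speeds are i.i.d., with an atomless law
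$\mu$ on $[0,\infty)$.
\end{model}

\begin{model}[\textsc{Random speeds, random delays}]\label{m2}
The speeds are as in Model~\ref{m1}. The $n-1$ delays between consecutive shots
are i.i.d., with an arbitrary law on $(0,\infty)$, and independent of the speeds.
\end{model}

\begin{model}[\textsc{Fixed speeds, fixed delays}]\label{m3}
We are given distinct speeds $V_1,\dots,V_n\ge0$ and delays
$\Delta_1,\dots,\Delta_{n-1}>0$. For a uniformly random pair of permutations
$(\sigma,\tau)\in\fS_n\times\fS_{n-1}$, bullet $i$ has speed $V_{\sigma_i}$ and
is fired at time $T_i=\Delta_{\tau_1}+\dots+\Delta_{\tau_{i-1}}$. The data are
assumed \emph{generic}: for no $(\sigma,\tau)$ would three bullets be at the same
place at the same time if collisions were ignored.
\end{model}

\begin{model}[\textsc{Fixed acceleration function, fixed delays}]\label{m4}
This is Model~\ref{m3}, except that the position of bullet $i$ at time
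$t\ge T_i$ is $f(V_{\sigma_i}(t-T_i))$. Here $f:[0,\infty)\to[0,\infty)$ is a
given continuous, strictly increasing function with $f(0)=0$.
\end{model}

\subsection{Main results}

Define laws $\bq_n=(q_n(k))_{k\ge0}$ through their generating polynomials
$Q_n(u)=\sum_k q_n(k)u^k$ by
\begin{equation}\label{eq:rec}
Q_0=1,\qquad Q_1=u,\qquad nQ_n=u\,Q_{n-1}+(n-1)\,Q_{n-2}\quad(n\ge2).
\end{equation}
This is the recurrence
$q_n(k)=\frac1n q_{n-1}(k-1)+(1-\frac1n)q_{n-2}(k)$ of \cite{BM}. Our purpose is
to give a new proof of the main theorem of that paper.

\begin{theo}[Broutin and Marckert {\cite[Theorem 1]{BM}}]\label{theo:main}
For every $n\ge0$, in each of Models \ref{m1}--\ref{m4}, the number of surviving
bullets has law $\bq_n$.
\end{theo}

It is convenient to allow multiple collisions, so we extend the annihilation
rule as follows.
\begin{quote}
\emph{Collision rule.} When $r\ge2$ bullets are at the same place at the same
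time, all of them are destroyed, except that the slowest one continues if $r$ is
odd.
\end{quote}
For $r=2$ this is the original rule. Theorem~\ref{theo:main} follows at once
from the next statement.

\begin{theo}\label{theo:fixed}
Under this rule, the number of surviving bullets in Model~\ref{m3} has law
$\bq_n$ for all distinct non-negative speeds and all positive delays, generic or
not.
\end{theo}

\subsection{Discussion}

The problem is due to David Wilson; see \cite{IBM}. The proof in \cite{BM} is,
to our knowledge, the only complete one in the literature. It lowers the smallest
speed continuously to zero, and shows that the law does not change at the values
where a triple collision appears. That step requires two auxiliary models with
constraints and a joint induction on three statements. The same paper reports an
unpublished proof by Nazarov of the formula for the probability that no bullet
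survives. We have not seen that proof.

Broutin and Marckert point out several obstacles to a direct argument. We avoid
them as follows.
\begin{itemize}
\item \emph{Conditioning biases the remaining bullets.} The two parts into which
we split a firing sequence are biased as well, but we never have to enumerate
them. We only need to know which survivors each part can contain.
\item \emph{Deleting a colliding pair merges delays.} We delete no bullet. The
sequence is cut once, and each bullet keeps the delay that precedes it.
\item \emph{Triple collisions separate the generic parameters.} The speeds and
delays stay fixed throughout the proof.
\end{itemize}

The method is borrowed from the fluctuation theory of random walks. Our splitting
plays the role of the decomposition of a walk at its maximum \cite{GP}, and
separating variables by taking the logarithm of a factorization is the classical
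Wiener--Hopf argument \cite[Chapter XVIII]{Feller}. The guiding analogy is Sparre
Andersen's theorem \cite{SA} that the number of faces of the concave majorant of
a walk is distributed as the number of cycles of a uniform permutation, together
with the Poisson description of these faces in \cite{AP}. Indeed, $\bq_n$ is the
law of the number of odd cycles \cite{BM}. For particles that stick together
instead of annihilating, the link with convex minorants is developed in
\cite{MMS}.

Related ideas occur in work on ballistic annihilation. The coordinate $h$ used
below amounts to the linear change of speeds in \cite{ST}. For three symmetric
speeds, the \emph{skyline} of \cite{HST,HT} splits a configuration at points that
no particle crosses, and those papers also resolve triple collisions by letting
one particle through. The skyline is the closest precedent we know for our cuts.
Renewal arguments for infinitely many bullets appear in \cite{DKJRSZ,Meisel}.
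What we add is the factorization at an arbitrary threshold speed
(Proposition~\ref{pro:split}), and the observation that this factorization and
parity together determine the law. No result from the works cited is used in the
proof.

\subsection{Outline of the proof and plan of the paper}

Section~\ref{sec:geometry} is deterministic. Given a threshold speed, it splits
each firing sequence into a beginning whose survivors are all faster than the
threshold and an end whose survivors are all slower. Any such beginning can be
followed by any such end. In Section~\ref{sec:count} this shows that the
generating function $G(u)$, in which $u$ marks the survivors, has a logarithm of
degree at most one in $u$. It is therefore determined by $G(1)$ and $G(-1)$.
These two values are immediate, because the number of survivors has the parity of
the number of bullets. This gives Theorem~\ref{theo:fixed}, and
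Section~\ref{sec:remaining} deduces Theorem~\ref{theo:main}.

\section{Notation and geometric considerations}\label{sec:geometry}

\subsection{Volleys and their space-time diagrams}

A \emph{volley} of length $m\ge0$ is a word
$\omega=(d_1,v_1)\cdots(d_m,v_m)$, with delays $d_i>0$ and distinct speeds
$v_i\ge0$. Put $t_0=0$ and $t_i=d_1+\dots+d_i$. Bullet $i$ is fired at time $t_i$
with speed $v_i$. Thus the first bullet also has a delay, which only translates
the process in time. Volleys with no speed in common can be concatenated.

In the space-time plane, bullet $i$ moves on the half-line
$\{(t,v_i(t-t_i)):t\ge t_i\}$. These half-lines have finitely many intersection
points, and the process is defined by applying the collision rule at these points
in chronological order. As in \cite{BM}, a bullet of speed $0$ meets the next
bullet at the moment when the latter is fired. The \emph{trajectory} of a bullet
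is its half-line up to and including the point where it is destroyed, or the
whole half-line if it survives. We use three properties of the process.
\begin{enumerate}
\item[(P1)] The number of survivors has the parity of $m$.
\item[(P2)] At most one bullet continues beyond any collision point.
\item[(P3)] Divide the bullets into two groups, and compare firing them all with
firing each group alone, at the same times. If in either experiment no trajectory
of one group meets a trajectory of the other, then the two experiments give the
same trajectories.
\end{enumerate}
The first two are read off the collision rule. For (P3), note that the two
experiments agree until the first meeting between bullets of different groups. If
such a meeting occurs in one experiment, it therefore occurs in both.

\subsection{Shadows and cuts}

Fix a threshold $c>0$. In the rest of this section we only consider volleys in
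which no speed equals $c$. Call bullet $i$ \emph{slow} if $v_i<c$ and
\emph{fast} if $v_i>c$. Project the space-time plane onto the time axis, along
lines of slope $c$:
\[
h(t,y)=t-y/c .
\]
On the half-line of bullet $i$ we have $h=t_i+(1-v_i/c)(t-t_i)$. So $h$ starts
at $t_i$, increases strictly if the bullet is slow, and decreases strictly if it
is fast. The \emph{shadow} $J_i$ is the image under $h$ of the trajectory of
bullet $i$. A slow survivor has shadow $[t_i,\infty)$, and a fast survivor has
shadow $(-\infty,t_i]$.

\begin{defi}[Cut]
An index $k\in\{0,\dots,m\}$ is a \emph{cut} of a volley of length $m$ if
\begin{align}
J_i&\subset(-\infty,t_k] &&\text{for all } 1\le i\le k, \label{eq:left}\\
J_j&\subset(t_k,\infty)  &&\text{for all } k<j\le m. \label{eq:right}
\end{align}
\end{defi}

In other words, the line of slope $c$ through $(t_k,0)$ separates the first $k$
trajectories from the others. For example, take $c=1$, unit delays, and speeds
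$\frac14,\frac12,2,\frac13$. The first two bullets collide at $(3,\frac12)$ and
the other two survive. The shadows are $[1,\frac52]$, $[2,\frac52]$,
$(-\infty,3]$ and $[4,\infty)$, so the only cut is $k=3$.

\begin{lem}\label{lem:cut}
Every volley has a cut.
\end{lem}

\begin{proof}
Let $k$ be the least index satisfying \eqref{eq:right}. It exists, since the
condition is empty for $k=m$. Suppose that \eqref{eq:left} fails, so that some
bullet $i\le k$ reaches a value $h>t_k$. This bullet is slow.

By the minimality of $k$, the index $i-1$ does not satisfy \eqref{eq:right}, so
some bullet $j\ge i$ reaches a value $h\le t_{i-1}$. This bullet is fast, hence
$j\ne i$. Moreover $j\le k$, because $k$ satisfies \eqref{eq:right}.

Bullet $j$ is fired after bullet $i$ and is faster, so their half-lines meet at a
point $P$. Since $h$ increases along the half-line of $i$ and decreases along
that of $j$,
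\[
t_{i-1}<t_i\le h(P)\le t_j\le t_k .
\]
But $i$ reaches a value $h>t_k$ and $j$ reaches a value $h\le t_{i-1}$. Hence
both bullets arrive at $P$ and continue beyond it, contradicting (P2).
\end{proof}

\subsection{Splitting at the first cut}

Let $\cF_c$ be the set of volleys whose only cut is their length, and let $\cS_c$
be the set of volleys for which $0$ is a cut. The empty volley belongs to both.

\begin{pro}\label{pro:split}
Every volley can be written in exactly one way as $\alpha\beta$ with
$\alpha\in\cF_c$ and $\beta\in\cS_c$. The survivors of $\alpha\beta$ are then
those of $\alpha$ together with those of $\beta$. All survivors of a volley in
$\cF_c$ are fast, and all survivors of a volley in $\cS_c$ are slow.
\end{pro}

\begin{proof}
Write a volley as $\omega=\alpha\beta$, where $\alpha$ has length $k$. Fired
alone, the first $k$ bullets of $\omega$ have the trajectories of $\alpha$. Fired
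alone, the others have the trajectories of $\beta$ delayed by $t_k$, and this
delay adds $t_k$ to $h$. The half-planes $\{h\le t_k\}$ and $\{h>t_k\}$ are
disjoint, so (P3) gives
\[
k\text{ is a cut of }\omega
\quad\Longleftrightarrow\quad
k\text{ is a cut of }\alpha\ \text{ and }\ 0\text{ is a cut of }\beta .
\]
When this holds, (P3) also shows that the trajectories of $\omega$ are those of
$\alpha$ and the delayed ones of $\beta$. In that case an index $\ell<k$ is a cut
of $\omega$ if and only if it is a cut of $\alpha$, since the shadows of the
bullets $j>k$ lie in $(t_k,\infty)\subset(t_\ell,\infty)$.

Hence $(\alpha,\beta)\in\cF_c\times\cS_c$ if and only if $k$ is the smallest cut
of $\omega$. With Lemma~\ref{lem:cut}, this proves the first two assertions.
Finally, the shadows of a volley in $\cF_c$ are bounded above, which excludes slow
survivors. Those of a volley in $\cS_c$ are bounded below, which excludes fast
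survivors.
\end{proof}

\section{Counting volleys}\label{sec:count}

Theorem~\ref{theo:fixed} is trivial for $n\le1$. Fix $n\ge2$, speeds
$0\le V_1<\dots<V_n$, and positive delays $\Delta_1,\dots,\Delta_{n-1}$. We treat
the $\Delta_j$ as different symbols even if some of their values coincide.

\subsection{The generating function and its logarithm}

Let $\cW$ be the finite set of volleys, of any length, with speeds among the
$V_i$ and delays among the $\Delta_j$. A speed is used at most once, but a delay
may be repeated. We compute in the commutative ring
\[
\mathbb Q[a_1,\dots,a_n,\ b_1,\dots,b_{n-1},\ u_1,\dots,u_n]\,/\,(a_1^2,\dots,a_n^2).
\]
The ideal $\fa=(a_1,\dots,a_n)$ satisfies $\fa^{n+1}=0$. So the series for $\log$
on $1+\fa$ and for $\exp$ on $\fa$ are finite sums, and they obey the usual
rules.

Give a bullet $(\Delta_j,V_i)$ the weight $a_ib_ju_i$ if it survives, and
$a_ib_j$ otherwise. Let $w(\omega)$ be the product of the weights of the bullets
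of $\omega$, and put
\[
G=\sum_{\omega\in\cW}w(\omega)\ \in\ 1+\fa .
\]

\begin{lem}\label{lem:affine}
The polynomial $\log G$ has total degree at most one in $u_1,\dots,u_n$.
\end{lem}

\begin{proof}
In $G$, and therefore in $\log G$, each factor $u_i$ is accompanied by a factor
$a_i$. Since $a_i^2=0$, no monomial of $\log G$ contains $u_i^2$.

Now let $i<j$, and choose $c$ with $V_i<c<V_{i+1}$. Proposition~\ref{pro:split}
gives
\[
G=F\,S,\qquad\text{where}\qquad
F=\sum_{\alpha\in\cW\cap\cF_c}w(\alpha),\qquad
S=\sum_{\beta\in\cW\cap\cS_c}w(\beta).
\]
Indeed, a pair $(\alpha,\beta)$ with a speed in common contributes $0$ to $FS$.
The other pairs are in bijection with $\cW$ by concatenation, and satisfy
$w(\alpha)w(\beta)=w(\alpha\beta)$. By the last assertion of the proposition, $F$
does not involve $u_i$ and $S$ does not involve $u_j$. Hence no monomial of
$\log G=\log F+\log S$ contains $u_iu_j$.
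\end{proof}

\subsection{Proof of Theorem~\ref{theo:fixed}}

Let $G(u)$ be obtained from $G$ by setting every $u_i$ equal to $u$. Write
\[
B=b_1+\dots+b_{n-1},\qquad z=(a_1+\dots+a_n)B .
\]
For $u=1$, the volleys of length $m$ have total weight $z^m$. For $u=-1$, their
total weight is $(-z)^m$, by (P1). Thus $G(1)=(1-z)^{-1}$ and
$G(-1)=(1+z)^{-1}$. By Lemma~\ref{lem:affine}, $\log G(u)$ is affine in $u$, so
these two values determine it:
\begin{equation}\label{eq:logG}
\log G(u)=-\frac{1+u}2\,\log(1-z)-\frac{1-u}2\,\log(1+z).
\end{equation}

On the other hand, \eqref{eq:rec} says that the formal series
$Q(x)=\sum_{m\ge0}Q_m(u)x^m$ satisfies $Q(0)=1$ and $(1-x^2)Q'(x)=(u+x)Q(x)$.
That is,
\[
(\log Q)'(x)=\frac{1+u}2\cdot\frac1{1-x}-\frac{1-u}2\cdot\frac1{1+x}.
\]
Integrating and comparing with \eqref{eq:logG}, we obtain
\begin{equation}\label{eq:G}
G(u)=\sum_{m=0}^n Q_m(u)\,z^m .
\end{equation}

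It remains to extract a coefficient. Let $N(\sigma;j_1,\dots,j_{n-1})$ be the
number of survivors when the successive speeds are
$V_{\sigma_1},\dots,V_{\sigma_n}$ and the delays between shots are
$\Delta_{j_1},\dots,\Delta_{j_{n-1}}$. Take the coefficient of $a_1\cdots a_n$ in
\eqref{eq:G}. On the left, this selects the volleys of length $n$. Their first
delay has no effect on the survivors, so it contributes a factor $B$. On the
right, only $m=n$ contributes. Hence
\[
B\sum_{\sigma\in\fS_n}\ \sum_{1\le j_1,\dots,j_{n-1}\le n-1}
b_{j_1}\cdots b_{j_{n-1}}\,u^{N(\sigma;j_1,\dots,j_{n-1})}
= n!\,B^n\,Q_n(u).
\]
This is an identity in the integral domain $\mathbb Q[b_1,\dots,b_{n-1},u]$, so
we may cancel one factor $B$. Taking then the coefficient of $b_1\cdots b_{n-1}$
gives
\[
\sum_{\sigma\in\fS_n}\ \sum_{\tau\in\fS_{n-1}}
u^{N(\sigma;\tau_1,\dots,\tau_{n-1})}=n!\,(n-1)!\;Q_n(u),
\]
which is Theorem~\ref{theo:fixed}.\qed

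\section{The remaining models: proof of Theorem~\ref{theo:main}}
\label{sec:remaining}

\noindent(i) \textsc{Model \ref{m3}.} For generic data, every collision involves
two bullets, so this is a special case of Theorem~\ref{theo:fixed}.

\medskip
\noindent(ii) \textsc{Models \ref{m1} and \ref{m2}.} Model~\ref{m1} is
Model~\ref{m2} with all delays equal to $1$. In Model~\ref{m2}, the speeds are
almost surely positive and distinct. Given the firing times and the speeds of two
bullets, their half-lines then share at most one point, which is off the time
axis. At most one value of the speed of a third bullet sends it through that
point. Since $\mu$ has no atom, almost surely no collision involves more than two
bullets, and the extension of the rule plays no role.

Now reorder the speeds and the delays by two independent uniform permutations,
independent of everything else. This does not change the law of the process.
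Conditionally on the values before reordering, the number of survivors has law
$\bq_n$ by Theorem~\ref{theo:fixed}. So it also has law $\bq_n$ unconditionally.

\medskip
\noindent(iii) \textsc{Model \ref{m4}.} As observed in \cite{BM}, this reduces to
Model~\ref{m3}. Since $f$ is injective, the equality
$f(V_{\sigma_i}(t-T_i))=f(V_{\sigma_j}(t-T_j))$ holds exactly when
$V_{\sigma_i}(t-T_i)=V_{\sigma_j}(t-T_j)$. For each $(\sigma,\tau)$, the two
models therefore have the same collisions at the same times, and the same
survivors.\qed

\begin{thebibliography}{99}\small

\bibitem{AP} J.~Abramson and J.~Pitman.
Concave majorants of random walks and related Poisson processes.
\emph{Combin. Probab. Comput.} 20 (2011). arXiv:1011.3262.

\bibitem{BM} N.~Broutin and J.-F.~Marckert.
The combinatorics of the colliding bullets.
\emph{Random Structures Algorithms} 56 (2020). arXiv:1709.00789.

\bibitem{DKJRSZ} B.~Dygert, C.~Kinzel, M.~Junge, A.~Raymond, E.~Slivken and J.~Zhu.
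The bullet problem with discrete speeds.
\emph{Electron. Commun. Probab.} 24 (2019), no.~27.

\bibitem{Feller} W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed. Wiley, 1971.

\bibitem{GP} P.~Greenwood and J.~Pitman.
Fluctuation identities for random walk by path decomposition at the maximum.
\emph{Adv. Appl. Probab.} 12 (1980).

\bibitem{HST} J.~Haslegrave, V.~Sidoravicius and L.~Tournier.
Three-speed ballistic annihilation: phase transition and universality.
\emph{Selecta Math.} 27 (2021). arXiv:1811.08709.

\bibitem{HT} J.~Haslegrave and L.~Tournier.
Combinatorial universality in three-speed ballistic annihilation.
In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, 2021.
arXiv:2004.09119.

\bibitem{IBM} M.~Kleber and D.~Wilson.
\emph{Ponder This} challenge, IBM Research, May 2014.

\bibitem{MMS} S.~N.~Majumdar, K.~Mallick and S.~Sabhapandit.
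Statistical properties of the final state in one-dimensional ballistic aggregation.
\emph{Phys. Rev. E} 79 (2009). arXiv:0811.0908.

\bibitem{Meisel} J.~Meisel.
The critical velocity of the bullet process appears pathwise.
arXiv:2501.14219, 2025.

\bibitem{ST} V.~Sidoravicius and L.~Tournier.
Note on a one-dimensional system of annihilating particles.
\emph{Electron. Commun. Probab.} 22 (2017). arXiv:1610.05955.

\bibitem{SA} E.~Sparre Andersen.
On the fluctuations of sums of random variables II.
\emph{Math. Scand.} 2 (1954).

\end{thebibliography}

\end{document}
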